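\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{\bf Connected $k$-blocks in graphs of high minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carmesin, Diestel, Hamann and Hundertmark (SIAM J. Discrete Math., 2014) asked for the least minimum degree that forces a $(k+1)$-block. It is known to lie between $\lfloor 3k/2\rfloor$ and $2k-1$, and its value was known only for $k\le 3$. We prove that minimum degree $\lfloor(3-\sqrt2)k\rfloor<1.586k$ forces a $(k+1)$-block, even a connected one. We show that $\lfloor 3k/2\rfloor$ is the exact answer for all $k\le 8$ and for $k=10,12,14$, and that it is the exact answer for every $k$ among $\lceil 4k/5\rceil$-connected graphs. We do not determine the answer in general.
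\end{abstract}

\section{Introduction}

All graphs are finite, simple and non-empty, and $k$ is a positive integer. We write $\delta(G)$ for the minimum degree of $G$. A vertex set is {\it $k$-inseparable} if no two of its vertices can be separated in $G$ by deleting at most $k$ other vertices. A {\it $(k+1)$-block} is a maximal $k$-inseparable set with at least $k+1$ vertices. A block is {\it connected} if it induces a connected subgraph.

Let $\delta_{k+1}$ be the least integer such that every graph of minimum degree at least $\delta_{k+1}$ has a $(k+1)$-block. The determination of $\delta_{k+1}$ is Problem 2 of Carmesin, Diestel, Hamann and Hundertmark \cite{CDHH}. They showed that
\begin{equation}\label{eq:known}
\lfloor 3k/2\rfloor\le \delta_{k+1}\le 2k,
\end{equation}
where the upper bound is in essence due to Mader. They also noted that $2k$ might be the correct threshold for connected blocks. Devine \cite{Devine} recently solved the corresponding problem for the average degree. This gives $\delta_{k+1}\le 2k-1$ and $\delta_3=3$, although not a connected block. The value $\delta_4=4$ was found in \cite{four}. The problem was open for all $k\ge4$, and no upper bound with a coefficient below $2$ was known.

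Our first result closes more than four fifths of the gap in \eqref{eq:known} for large $k$. It also shows that the threshold for connected blocks is well below $2k$.

\begin{theorem}\label{thm:main}
If $\delta(G)\ge\lfloor(3-\sqrt2)k\rfloor$, then $G$ has a connected $(k+1)$-block.
\end{theorem}

We solve the problem for eight new values of $k$.

\begin{theorem}\label{thm:small}
Let $k\le 8$ or $k\in\{10,12,14\}$. If $\delta(G)\ge\lfloor 3k/2\rfloor$, then $G$ has a connected $(k+1)$-block. Hence $\delta_{k+1}=\lfloor 3k/2\rfloor$.
\end{theorem}

It is proved in \cite[Theorem 4.6]{CDHH} that minimum degree $\lfloor 3k/2\rfloor$ suffices in $k$-connected graphs, and it is asked there whether $k$-connectivity is needed. We show that it can be relaxed by a constant factor. The degree bound in the next theorem is sharp, since the graphs that give the lower bound in \eqref{eq:known} are $k$-connected \cite[Example 6]{CDHH}.

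\begin{theorem}\label{thm:conn}
If $G$ is $\lceil 4k/5\rceil$-connected and $\delta(G)\ge\lfloor 3k/2\rfloor$, then $G$ has a connected $(k+1)$-block.
\end{theorem}

We also consider the size of the block. For $\delta(G)\ge 2k$, the lower bound $\delta(G)+1-k$ is given in \cite[Theorem 4.2]{CDHH}, and it is left open how far this can be raised. The following bound is best possible once $\delta(G)\ge\binom{k+1}{2}$, as complete graphs show.

\begin{theorem}\label{thm:size}
If $\delta=\delta(G)\ge 2k$, then $G$ has a connected $(k+1)$-block with at least
\[
\delta+1-\frac{k(k-1)}{2(\delta+1-k)}
\]
vertices. If in addition $\delta\ge\binom{k+1}{2}$, then this block has at least $\delta+1$ vertices.
\end{theorem}

All four results come from one structural statement. For a vertex set $Z$, let $N(Z)$ be the set of vertices outside $Z$ that have a neighbour in $Z$, and let $N[Z]=Z\cup N(Z)$. The number of neighbours of a vertex $v$ in $Z$ is denoted by $d(v,Z)$.

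\begin{theorem}\label{thm:order}
Let $\delta(G)\ge\lfloor 3k/2\rfloor$. Then there are a non-empty connected set $C$ with $|N(C)|\le k$ and a $k$-inseparable set $B$ with $C\subseteq B\subseteq N[C]$, such that the vertices of $N(C)-B$ have an ordering $s_1,\dots,s_w$ with
\begin{equation}\label{eq:rank}
d(s_i,C)\le k-i\qquad\text{for } 1\le i\le w.
\end{equation}
\end{theorem}

Our approach resembles the way Clay and Jord\'an \cite{CJ} use maximum adjacency orderings to find removable trees. They order the graph greedily, work at the right end of the ordering, and use the fact that the positions of the left neighbours of a vertex certify connectivity. We prove a similar property for a set in place of the last vertex, using a greedy chain of sets. Section \ref{sec:tools} explains the connection and develops the tools. Theorem \ref{thm:order} is proved in Section \ref{sec:last}, and Theorems \ref{thm:main}--\ref{thm:size} in Section \ref{sec:blocks}. Section \ref{sec:conc} describes what remains open.

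\section{Maximum adjacency orderings and linked sets}\label{sec:tools}

An ordering $v_1,\dots,v_n$ of the vertices is a {\it maximum adjacency ordering} if each $v_i$ has at least as many neighbours in $\{v_1,\dots,v_{i-1}\}$ as any later vertex has. Let $u_1,\dots,u_d$ be the neighbours of $v_n$, from left to right. Every vertex to the right of $u_i$ has at least $i$ left neighbours. By the sparse certificate theorem \cite{FIN,NI}, this implies that for $i<j$ there are $i$ internally disjoint $u_i$--$u_j$ paths in $G-v_n$. Thus a separator that cuts off the $i$-th neighbour of $v_n$ from a later one has at least $i$ vertices other than $v_n$. In particular $\{u_{k+1},\dots,u_d,v_n\}$ is $k$-inseparable, which recovers the bound $2k$.

To do better we want the same conclusion for a set $C$ with at most $k$ neighbours: the $i$-th of the neighbours that can be cut off should require $i$ separator vertices outside $C$. This is what \eqref{eq:rank} reflects. A maximum adjacency ordering need not end in such a set. Instead of removing the most strongly attached vertex at each step, we shall retain a least attached subset of what is left. The facts above only serve as a comparison, and the proofs below are self-contained.

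From now on $G=(V,E)$ is a graph with $\delta=\delta(G)\ge\lfloor 3k/2\rfloor$, so that $\delta+1>3k/2$. Put $f(Z)=|N(Z)|$. We call $Z$ {\it small} if $Z\ne\emptyset$ and $f(Z)\le k$. The word refers to the neighbourhood, and in fact every small set $Z$ satisfies
\begin{equation}\label{eq:size}
|Z|\ge\delta+1-f(Z)>k/2 .
\end{equation}
We use the standard inequalities
\begin{align}
f(P\cap Q)+f(P\cup Q)&\le f(P)+f(Q),\label{eq:sub}\\
f(P-N[Q])+f(Q-N[P])&\le f(P)+f(Q).\label{eq:posi}
\end{align}

A {\it separation} is an ordered partition $(X,T,Y)$ of $V$, possibly with empty parts, such that no edge joins $X$ to $Y$. Its {\it sides} are $X$ and $Y$, and its {\it order} is $|T|$. Let $D$ be a small set. The side $Y$ is {\it light for $D$} if
\[
|N(D)\cap Y|\le |T-N[D]|,
\]
and similarly for $X$. Suppose that $Y$ is light for $D$, and put
\[
T^D=(T\cap N[D])\cup(N(D)\cap Y).
\]
Then $N[D]$ is partitioned into $X\cap N[D]$, $T^D$ and $Y\cap D$. We have $N(Y\cap D)\subseteq T^D$, and hence
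\begin{equation}\label{eq:light}
f(Y\cap D)\le|T^D|\le|T|,\qquad |T^D-A|\le|T-A|\quad\text{for all }A\subseteq D.
\end{equation}

A small set $D$ is {\it linked} if every separation has a side that is light for $D$. For example, $V$ is linked. This notion is a relative of the lean tree-decompositions of Thomas \cite{Thomas}, which are the main tool in \cite{CDHH}.

A {\it fork} in $D$ is a pair of small subsets $A,A'$ of $D$ with $A'\cap N[A]=\emptyset$. This condition is symmetric in $A$ and $A'$. If $D$ has a fork, then a {\it successor} of $D$ is a set $A$ that minimizes $f(A)$ among all members of forks in $D$.

\begin{lemma}\label{lem:min}
Let $D$ be linked and let $A$ be a successor of $D$. If $Z\cap N[A]=\emptyset$ and $f(Z)<f(A)$, then $Z$ is disjoint from every small subset of $D-N[A]$.
\end{lemma}

\begin{proof}
We first show that such a set $Z$ cannot contain a small subset $Q$ of $D$. If it does, then $Q$ and $A$ lie on different sides of the separation $(Z,N(Z),V-N[Z])$. Let $L$ be a side that is light for $D$. By \eqref{eq:light}, $L\cap D$ is a non-empty set with $f(L\cap D)\le f(Z)<f(A)$. It forms a fork with $Q$ or with $A$, contrary to the choice of $A$.

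Now suppose that $Z$ meets a small set $Q\subseteq D-N[A]$. The first part, applied to $Z\cup Q$, gives $f(Z\cup Q)\ge f(A)>f(Z)$. By \eqref{eq:sub} we get $f(Z\cap Q)<f(Q)$. So $Z\cap Q$ is a small subset of $D$ contained in $Z$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:linked}
Every successor of a linked set is linked.
\end{lemma}

\begin{proof}
Let $A$ be a successor of the linked set $D$, let $A,A'$ be a fork in $D$, and put $S=N(A)$. Suppose that neither side of $(X,T,Y)$ is light for $A$. Then $t=|T-N[A]|$ is less than both $|S\cap X|$ and $|S\cap Y|$. Hence $t<k/2<|A'|$, and we may assume that $A'$ meets $X$. The set $Z=X-N[A]$ meets $A'$ and satisfies
\[
f(Z)\le t+|S\cap T|+|S\cap X|<|S|.
\]
This contradicts Lemma \ref{lem:min}.
\end{proof}

The next lemma resembles the certificate property. Part (b) bounds from below the number of separator vertices outside $A$.

\begin{lemma}\label{lem:step}
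Let $A$ be a successor of a linked set $D$. Let $(X,T,Y)$ be a separation such that $X\cap A=\emptyset$ and $Y$ is not light for $A$. Then\\
(a) $X$ contains no small subset of $D$;\\
(b) if $Y$ is light for $D$, then $|T-A|\ge|N(A)-(Y\cap D)|$.
\end{lemma}

\begin{proof}
Put $S=N(A)$. By Lemma \ref{lem:linked}, $X$ is light for $A$. Thus $|S\cap X|\le|T-N[A]|<|S\cap Y|$, and so
\begin{equation}\label{eq:half}
|S\cap X|<k/2 .
\end{equation}
Let $Z=X-S$ and $T_1=(T-A)\cup(S\cap X)$. Then $(Z,T_1,Y\cup A)$ is a separation, and
\[
f(Z)\le |T_1|=|T-N[A]|+|S\cap T|+|S\cap X|<f(A).
\]
By Lemma \ref{lem:min}, no small subset of $D-N[A]$ meets $Z$.

(a) Suppose that $Q\subseteq X\cap D$ is small. By \eqref{eq:size} and \eqref{eq:half}, the set $Q\cap Z$ is non-empty. Neither $Q\cap Z$ nor $Z\cap D$ is small. By \eqref{eq:light} the side $Z$ of $(Z,T_1,Y\cup A)$ is therefore not light for $D$. So the other side is light, and $U=(Y\cup A)\cap D$ satisfies $f(U)<f(A)$.

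We have $Q-N[U]=Q\cap Z$ and $f(Q\cap Z)>k\ge f(Q)$. Hence \eqref{eq:posi} gives $f(U-N[Q])<f(U)<f(A)$. If $U-N[Q]$ were non-empty, it would form a fork with $Q$, contrary to the choice of $A$. Thus $U\subseteq N[Q]$, and in particular $A\subseteq N(Q)$. No vertex of $A$ has a neighbour in $Z$, so
\[
f(Q\cap Z)\le f(Q)-|A|+|S\cap X|<k
\]
by \eqref{eq:size} and \eqref{eq:half}. This is a contradiction.

(b) Let $W=(Y\cap D)-N[A]$, and suppose first that $W\ne\emptyset$. Then $f(W)\ge f(A)$, since otherwise $W$ forms a fork with $A$ and contradicts the choice of $A$. As $N(W)\subseteq(T^D-A)\cup(S\cap Y\cap D)$, we obtain from \eqref{eq:light} that
\[
|S|\le f(W)\le|T-A|+|S\cap Y\cap D|,
\]
as required.

Suppose next that $W=\emptyset$, and let $A,A'$ be a fork in $D$. The set $A'$ avoids $N[A]$, $Y$ and $Z$, so $A'\subseteq T$. Thus $A'$, $S\cap T$ and $T-N[D]$ are pairwise disjoint subsets of $T-A$. Here $|A'|>|S\cap X|$ by \eqref{eq:size} and \eqref{eq:half}. Moreover, $|T-N[D]|\ge|N(D)\cap Y|\ge|(S\cap Y)-D|$. Adding up gives the claim.
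\end{proof}

The last lemma of this section lets us compare separations that arise at the same step.

\begin{lemma}\label{lem:last}
Let $D$ be small, and let $(X_i,T_i,Y_i)$, $1\le i\le p$, be separations of order at most $k$, where $p\ge1$. Suppose that each $Y_i$ is light for $D$ and that no $X_i$ contains a small subset of $D$. Then there is an index $i$ such that $Y_i\cap D$ is disjoint from $X_1\cup\dots\cup X_p$.
\end{lemma}

\begin{proof}
Put $X_i'=X_i\cap N[D]$, $T_i'=T_i^D$ and $Y_i'=Y_i\cap D$. These three sets partition $N[D]$, and $|T_i'|\le k$. Choose $i$ with $|X_i'|$ maximum, and suppose that $X_j'\cap Y_i'\ne\emptyset$ for some $j$. This subset of $X_j\cap D$ is not small, so
\begin{equation}\label{eq:corner}
k<f(X_j'\cap Y_i')\le|T_i'\cap X_j'|+|T_i'\cap T_j'|+|T_j'\cap Y_i'|.
\end{equation}
In the same way,
\[
f(X_i'\cap Y_j')\le|T_j'\cap X_i'|+|T_i'\cap T_j'|+|T_i'\cap Y_j'|.
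\]
The two right-hand sides add up to $|T_i'|+|T_j'|\le2k$. Hence $f(X_i'\cap Y_j')<k$, which forces $X_i'\cap Y_j'=\emptyset$. Comparing \eqref{eq:corner} with $|T_j'|\le k$ gives $|T_i'\cap X_j'|>|T_j'\cap X_i'|$. Therefore
\[
|X_i'|=|X_i'\cap X_j'|+|X_i'\cap T_j'|<|X_i'\cap X_j'|+|X_j'\cap T_i'|\le|X_j'|,
\]
contrary to the choice of $i$.
\end{proof}

\section{The end of the chain}\label{sec:last}

In this section we prove Theorem \ref{thm:order}. Let $D_0=V$. As long as $D_i$ has a fork, let $D_{i+1}$ be a successor of $D_i$. This produces a chain
\[
V=D_0\supsetneq D_1\supsetneq\dots\supsetneq D_r
\]
in which $D_r$ has no fork. All members of the chain are linked, by Lemma \ref{lem:linked}. Let $C$ be a small subset of $D_r$ of minimum cardinality. (This is the familiar choice of an atom, due to Watkins \cite{Watkins} and Mader \cite{Mader}.) Every component of $G[C]$ is small, so $C$ is connected.

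\begin{lemma}\label{lem:atom}
Let $(X,T,Y)$ be a separation of order at most $k$ such that $Y$ is light for $D_r$ and $P=Y\cap D_r$ is non-empty. Then $X$ contains no small subset of $D_r$, we have $X\cap C=\emptyset$, and
\begin{equation}\label{eq:atom}
|T\cap C|\le|N(C)\cap P|.
\end{equation}
\end{lemma}

\begin{proof}
The set $P$ is small by \eqref{eq:light}. Since $D_r$ has no fork, $X$ contains no small subset of $D_r$.

If $P\subseteq N[C]$, then $|P|\ge|C|$ gives
\[
|N(C)\cap P|=|P-C|\ge|C-P|\ge|T\cap C|.
\]
Otherwise $P-N[C]$ is non-empty. It is not small, as it would form a fork with $C$. Its neighbours lie in $(T^{D_r}-C)\cup(N(C)\cap P)$, so by \eqref{eq:light}
\[
k<|T-C|+|N(C)\cap P|\le k-|T\cap C|+|N(C)\cap P|.
\]
Thus \eqref{eq:atom} holds in both cases. It follows that
\[
f(X\cap C)\le|T\cap C|+|N(C)-P|\le f(C)\le k.
\]
As $X\cap C$ is not small, it is empty.
\end{proof}

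We call a separation $(X,T,Y)$ of order at most $k$ {\it inward} if
\begin{itemize}
\item[(I1)] $Y$ is light for $D_r$ and $Y\cap D_r\ne\emptyset$, or
\item[(I2)] $Y$ is not light for $D_r$ and $X\cap D_r=\emptyset$.
\end{itemize}
In both cases $X\cap C=\emptyset$. For (I1) this is part of Lemma \ref{lem:atom}.

\begin{lemma}\label{lem:orient}
If $(X,T,Y)$ has order at most $k$, then $(X,T,Y)$ or $(Y,T,X)$ is inward.
\end{lemma}

\begin{proof}
Write $D=D_r$. If some light side meets $D$, then (I1) holds for one of the two separations. So assume that no light side meets $D$. If exactly one side is light, then (I2) holds for one of the two separations. Since $D$ is linked, the only other possibility is that both sides are light. In that case $D\subseteq T$, and
\[
k\ge|D|+|N(D)\cap T|+|T-N[D]|\ge|D|+\tfrac12 f(D)\ge\delta+1-\tfrac12 f(D)>k,
\]
a contradiction.
\end{proof}

We can now prove the key property of $C$.

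\begin{lemma}\label{lem:rank}
Let $K$ be a non-empty subset of $N(C)$. For each $s\in K$ let $(X_s,T_s,Y_s)$ be an inward separation with $s\in X_s$. Then $|T_s\cap C|\le k-|K|$ for some $s\in K$.
\end{lemma}

\begin{proof}
Let the {\it level} $\ell(s)$ of $s$ be the largest index $i$ such that $Y_s$ is light for $D_i$. It exists, since every side is light for $D_0=V$. Note that $\ell(s)=r$ in case (I1) and $\ell(s)<r$ in case (I2).

\begin{claim}\label{cl:level}
The set $X_s$ contains no small subset of $D_{\ell(s)}$. If $\ell(s)<r$, then $X_s\cap D_{\ell(s)+1}=\emptyset$.
\end{claim}

\begin{proof}
For $\ell(s)=r$ this follows from Lemma \ref{lem:atom}. Let $\ell(s)<r$. By (I2) we have $X_s\cap D_r=\emptyset$. Suppose that $X_s\cap D_i=\emptyset$ for some $i$ with $\ell(s)<i\le r$. Since $Y_s$ is not light for $D_i$, Lemma \ref{lem:step}(a) shows that $X_s$ contains no small subset of $D_{i-1}$. If $i-1>\ell(s)$, then $X_s$ is light for $D_{i-1}$. In that case $f(X_s\cap D_{i-1})\le k$ by \eqref{eq:light}, and so $X_s\cap D_{i-1}=\emptyset$. The claim follows by downward induction on $i$.
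\end{proof}

Let $\ell$ be the largest level of a vertex of $K$. By Claim \ref{cl:level}, the vertices of $K$ of smaller level lie outside $D_\ell$. By the same claim, Lemma \ref{lem:last} applies to $D_\ell$ and the separations of the vertices of level $\ell$. Hence there is a vertex $s\in K$ of level $\ell$ with
\begin{equation}\label{eq:avoid}
K\cap Y_s\cap D_\ell=\emptyset.
\end{equation}

If $\ell=r$, then \eqref{eq:atom} and \eqref{eq:avoid} give
\[
|T_s\cap C|\le|N(C)\cap Y_s\cap D_r|\le f(C)-|K|\le k-|K|.
\]

If $\ell<r$, let $A=D_{\ell+1}$. We have $C\subseteq A$, and $K\cap A=\emptyset$ by Claim \ref{cl:level}. Together with \eqref{eq:avoid} this gives $K\subseteq N(A)-(Y_s\cap D_\ell)$. The side $Y_s$ is light for $D_\ell$ but not for $A$, and $X_s\cap A=\emptyset$. So Lemma \ref{lem:step}(b) yields $|T_s-A|\ge|K|$. Hence $|T_s\cap C|\le|T_s\cap A|\le k-|K|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
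Let $K_0$ be the set of those $s\in N(C)$ that lie in the first side $X$ of some inward separation $(X,T,Y)$. Fix one such separation for each $s\in K_0$, and put $B=N[C]-K_0$. Then $C\subseteq B$, and $B$ avoids the first side of every inward separation. By Lemma \ref{lem:orient}, $B$ is $k$-inseparable.

Let $w=|K_0|$. We order $K_0$ from right to left. For $i=w,w-1,\dots,1$, apply Lemma \ref{lem:rank} to the $i$ vertices not yet chosen, and let $s_i$ be the vertex that it provides. The separation $(X_i,T_i,Y_i)$ fixed for $s_i$ then satisfies
\begin{equation}\label{eq:rankT}
|T_i\cap C|\le k-i .
\end{equation}
Since $s_i\in X_i$ and $X_i\cap C=\emptyset$, all neighbours of $s_i$ in $C$ belong to $T_i$. This proves \eqref{eq:rank}.
\end{proof}

\section{Blocks from the ordering}\label{sec:blocks}

Let $C$, $B$ and $s_1,\dots,s_w$ be as in Section \ref{sec:last}. Put $m=|C|$ and $d_i=d(s_i,C)$, with $d_i=0$ for $i>w$.

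If $|B|\ge k+1$, then $B$ lies in a $(k+1)$-block. This block contains $C$, and it is contained in $N[C]$ because $|N(C)|\le k$. As $C$ is connected, so is the block. It therefore suffices to bound $|B|$ from below.

Averaging the degrees of the vertices of $C$ gives
\begin{equation}\label{eq:avg}
\delta+1\le|B|+\frac1m\sum_{i=1}^{w}d_i .
\end{equation}
Suppose that $|B|\le k$. Then $k/2<m\le k$. Since $w\le k-(|B|-m)$, at most $k-|B|$ terms of the sum have $i>m$, and each of them is at most $m$. Thus
\begin{equation}\label{eq:avg2}
\delta+1\le k+\frac1m\sum_{i=1}^{m}d_i .
\end{equation}
Put $j=2m-k$, so that $j\ge 1$. By \eqref{eq:rank} we have $d_i\le\min\{m,k-i\}$ for $1\le i\le m$, and these bounds add up to $m^2-j(j+1)/2$. We conclude that
\begin{equation}\label{eq:final}
\text{if } |B|\le k,\text{ then }\quad \delta+1\le k+m-\frac{j(j+1)}{2m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
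Since $3-\sqrt2>3/2$, the preceding discussion applies. If $|B|\le k$, then \eqref{eq:final} gives
\[
\delta+1<k+m-\frac{(2m-k)^2}{2m}=3k-m-\frac{k^2}{2m}\le(3-\sqrt2)k .
\]
This contradicts $\delta\ge\lfloor(3-\sqrt2)k\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $\varepsilon=1$ if $k$ is odd and $\varepsilon=2$ if $k$ is even, so that $\delta+1\ge(3k+\varepsilon)/2$. Suppose that $|B|\le k$. Substituting $2m=k+j$ in \eqref{eq:final}, we obtain $(j-\varepsilon)(k+j)\ge2j(j+1)$. Hence $j>\varepsilon$ and
\[
k\ge\frac{j(j+2+\varepsilon)}{j-\varepsilon}.
\]
If $k$ is odd, this implies $k\ge9$, because $j(j+3)-9(j-1)=(j-3)^2\ge0$. If $k$ is even, it implies $k>14$, because $j(j+4)-14(j-2)=(j-5)^2+3>0$. Both are excluded by the hypothesis. The value of $\delta_{k+1}$ now follows from the lower bound in \eqref{eq:known}.
\end{proof}

For Theorem \ref{thm:conn} we combine the ordering with a second bound on the numbers $d_i$.

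\begin{proof}[Proof of Theorem \ref{thm:conn}]
Suppose that $|B|\le k$, and put $u=m-3k/10$. Let $(X,T,Y)$ be an inward separation with $g=|X\cap N(C)|\ge1$. We claim that
\begin{equation}\label{eq:dich}
\text{either }\ |T\cap C|<u,\quad\text{or }\ C\subseteq T\ \text{ and }\ m\le3k/5 .
\end{equation}

If $C\not\subseteq T$, then a vertex of $C\cap Y$ has degree at most $m-1+k-g$, and so $g<m-k/2\le k/2$. If $C\subseteq T$, we apply Lemma \ref{lem:rank} to $K=X\cap N(C)$, using this one separation for all vertices of $K$. It gives $g\le k-m<k/2$.

The set $X$ is small, so $|X|>k/2$. In both cases $X-N(C)$ is therefore non-empty. It is separated from $C$ by $(T-C)\cup(X\cap N(C))$. Since $G$ is $\lceil4k/5\rceil$-connected, we get $|T-C|+g\ge4k/5$, and hence
\[
|T\cap C|\le k/5+g .
\]
In the first case this gives $|T\cap C|<u$. In the second it gives $m\le k/5+k-m$. This proves \eqref{eq:dich}.

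Suppose that $m\le3k/5$, so that $u\le m/2$. For $k-m<i\le w$ we have $C\not\subseteq T_i$ by \eqref{eq:rankT}, and so $d_i\le m/2$ by \eqref{eq:dich}. Thus
\[
\sum_{i=1}^m d_i\le(k-m)m+(2m-k)\frac m2=\frac{km}2 .
\]
Suppose next that $m>3k/5$. Then $d_i\le\min\{u,k-i\}$ for $1\le i\le m$, by \eqref{eq:dich} and \eqref{eq:rank}. Using $u(k-u)\le k^2/4<3k^2/10$, we get
\[
\sum_{i=1}^m d_i\le\int_0^k\min\{u,k-x\}\,dx=uk-\frac{u^2}2<\frac k2\Big(u+\frac{3k}{10}\Big)=\frac{km}2 .
\]
In either case \eqref{eq:avg2} gives $\delta+1\le3k/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
We have $m\ge\delta+1-k$ by \eqref{eq:size}, and $\sum_i d_i\le k(k-1)/2$ by \eqref{eq:rank}. So \eqref{eq:avg} shows that $|B|$ satisfies the stated bound. For $\delta\ge2k$ this bound exceeds $\delta+1-k/2$, and hence $|B|\ge k+1$. If $\delta\ge\binom{k+1}2$, then $\delta+1-k>k(k-1)/2$. The subtracted term is then less than $1$, and so $|B|\ge\delta+1$.
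\end{proof}

\section{Concluding remarks}\label{sec:conc}

Problem 1 of \cite{CDHH} asks whether a degree bound that forces a block also forces a connected inseparable set of the same minimum size. Theorem \ref{thm:small} gives an affirmative answer for the minimum degree, for the values of $k$ that it covers.

We have not determined $\delta_{k+1}$ for all $k$. The bounds are now
\[
\lfloor 3k/2\rfloor\le\delta_{k+1}\le\lfloor(3-\sqrt2)k\rfloor ,
\]
and the first open case is $k=9$, where $\delta_{10}$ is $13$ or $14$. The loss in \eqref{eq:final} comes from the vertices $s_i$ with $i>k-m$, which are adjacent to only a part of $C$. If these have on average at most $m/2$ neighbours in $C$, then \eqref{eq:avg2} gives the sharp bound, as in the proof of Theorem \ref{thm:conn}. We expect that the lower bound is the truth.

\begin{conjecture}
Every graph $G$ with $\delta(G)\ge\lfloor3k/2\rfloor$ has a connected $(k+1)$-block.
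\end{conjecture}

\end{document}
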